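\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\mathit{dom}}
\newcommand{\op}{\mathit{op}}
\newcommand{\nop}{\mathit{nop}}
\newcommand{\acq}[1]{\mathtt{acq}_{#1}}
\newcommand{\rel}[1]{\mathtt{rel}_{#1}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\view}{\mathit{view}}
\newcommand{\link}{\mathit{link}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\st}[1]{\mathit{#1}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\EXP}{\textsc{ExpTime}}

\title{Randomized distributed controller synthesis\\ for global liveness}
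\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the synthesis of distributed controllers that may flip coins.
They must maintain a global invariant and ensure, with probability $1$, that a
regular global event happens infinitely often, against a scheduler that sees
everything.
For deterministic controllers this problem is undecidable, even with two
processes that never interact.
We show that for randomized controllers it is decidable.
The result covers lock-sharing systems with nested locks or two locks per
process, Zielonka automata with causal memory over tree-like architectures, and
combinations of the two.
It follows from a finite basis theorem: every controller, whatever its memory,
can be replaced by one from a computable finite list that depends neither on the
specification nor on the rest of the system.
The algorithm of Lehmann and Rabin appears in the list for a dining philosopher.
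For lock-sharing systems the problem is \NEXP-complete, and so is a version with
unboundedly many identical processes.
It becomes undecidable if recurrence is replaced by reachability or persistence,
or bounded fairness by ordinary fairness.
\end{abstract}

\section{Introduction}

Some distributed algorithms have to be randomized.
Identical deterministic philosophers starve if a scheduler moves them in
lockstep, while one coin flip per attempt gives the solution of Lehmann and
Rabin~\cite{LR81}.
Such algorithms are short but delicate to prove, so one would like to obtain them
by automatic synthesis.
However, the decidability theory of distributed synthesis has been developed for
deterministic controllers.

In the synchronous setting of Pnueli and Rosner~\cite{PR90}, synthesis is
decidable only when the processes are ordered by their information~\cite{FS05}.
Two asynchronous settings allow for much more.
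In Zielonka automata with causal memory, processes share all they know whenever
they synchronize.
Control is undecidable in general~\cite{Gim22}, but local $\omega$-regular
objectives are decidable over trees~\cite{GGMW13,MW14} and, by a recent result,
over tree-like architectures~\cite{LMP26}.
In lock-sharing systems, processes interact only through locks.
Gimbert, Mascle, Muscholl and Walukiewicz~\cite{GMMW25} show that deadlock
avoidance is decidable if locks are nested or if each process uses two of them.

These results leave two gaps.
The first is global liveness, such as the absence of livelocks caused by
contention.
Finkbeiner et al.~\cite{FGHO22} found that global liveness conditions make
deterministic synthesis undecidable even for very small systems.
The second gap is randomization.
The conclusions of~\cite{GMMW25} ask for the synthesis of probabilistic and
symmetric controllers, with the Lehmann--Rabin algorithm as the goal.

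In this work we show that the two gaps can be closed together: \emph{allowing
coin flips makes global recurrence objectives decidable}.
A specification consists of an invariant, which must always hold, and a regular
set of finite executions, called episodes, which must occur infinitely often with
probability $1$.
Both may refer to all the processes at once.
The scheduler is either arbitrary, or fair with an unknown bound as in partial
synchrony~\cite{DLS88}.
There is no bound on the memory of controllers.

The idea is to give each history of a controller a type from a finite set.
A \emph{canonical} controller remembers only the type, and draws its next move
uniformly among all moves that are consistent with it.
We choose the types so that every global configuration reachable under the
canonical controller is also reached under the original one.
This preserves invariants.
It also preserves recurrence, because from such a configuration the coins
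have a chance to imitate the original controller until the next episode.

Our results are the following.
\begin{itemize}
\item A finite basis theorem: canonical controllers suffice, in every context and
  for every specification.
\item Decidability of randomized control for the two settings above and their
  combination, including symmetric solutions.
  For lock-sharing systems the problem is \NEXP-complete, like deadlock avoidance
  alone.
\item \NEXP-completeness when the same controllers must work for any number of
  copies of the processes.
\item Undecidability for deterministic controllers, for reachability and
  persistence objectives, and under fairness without a bound.
\end{itemize}
To our knowledge, this is the first decidable synthesis problem for randomized
distributed controllers with unbounded memory that contains the Lehmann--Rabin
algorithm as a solution.

\paragraph*{Related work}
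Our types are built from two known ingredients.
Summaries of lock usage go back to the acquisition histories of Kahlon,
Ivan\v{c}i\'c and Gupta~\cite{KIG05}, and Lemma~\ref{lem:patterns} adapts the
pattern lemmas of~\cite{GMMW25}.
Summarizing a subtree by what it may do before its next synchronization with its
parent is the idea behind~\cite{GGMW13,MW14,LMP26}.
Liveness in lock-sharing systems is studied, without randomization,
in~\cite{MMW23,Mas24}.

Playing all safe moves at random is a standard way to win almost surely for a
single player with partial observation~\cite{CDHR07,BGG17}.
With several players whose information is incomparable, safety is itself
undecidable in general, and there is no largest set of safe moves.
The finite basis theorem takes the place of that set.
Lemma~\ref{lem:livelock} is in the tradition of~\cite{HSP83} and of
scheduler-luck games~\cite{DIM95}.
Teams with private coins and a fully observed state are considered
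in~\cite{BHMST26}, and centralized lock managers that ensure progress
in~\cite{AFMR05}.

Bounded, or finitary, fairness is studied in~\cite{AH98}.
Randomized parameterized programs are verified under arbitrary schedulers
in~\cite{LRu16}, and under finitary fairness in~\cite{LLMR17}.
These methods take the program as given.
Duflot, Fribourg and Picaronny~\cite{DFP04} proved that a variant of the
Lehmann--Rabin algorithm needs no fairness, while Herescu and
Palamidessi~\cite{HP01} showed that the algorithm can fail on topologies other
than rings.

\paragraph*{Outline of the article}
Section~\ref{sec:prelim} introduces the model and states the theorems.
Section~\ref{sec:canonical} constructs canonical controllers, and
Section~\ref{sec:decid} derives the finite basis theorem and the decision
procedure.
Section~\ref{sec:sym} treats dining philosophers and unbounded numbers of
processes.
The undecidability results are in Section~\ref{sec:undec}.

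\section{Preliminaries}\label{sec:prelim}

We use one model for both settings.
A system is made of components that share locks.
Inside a component, processes synchronize along a tree.

\begin{definition}[Component]
A \emph{component} consists of:
\begin{itemize}
\item a finite rooted tree of \emph{processes}, where each process $p$ has a
  finite set $S_p$ of states and an initial state;
\item a finite set of \emph{actions}, where each action $a$ has a non-empty
  domain $\dom(a)$ that is connected in the tree, and a transition relation
  $\delta_a$ on $\prod_{p\in\dom(a)}S_p$;
\item a finite set $T$ of \emph{lock names}, and for each action $a$ an operation
  $\op(a)\in\{\nop\}\cup\{\acq t,\rel t\mid t\in T\}$, which is $\nop$ unless
  $\dom(a)$ contains the root.
\end{itemize}
\end{definition}

A \emph{system} is a finite family of \emph{instances}.
An instance is a fresh copy of a component, with its lock names replaced
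injectively by locks from a common pool.
Several instances may come from the same component.
A \emph{configuration} gives the state of every process and the pairwise disjoint
sets of locks owned by the instances.
Initially all locks are free.
An action $a$ is \emph{enabled} if $\delta_a$ has a transition from the current
states and $\op(a)$ is possible: $\acq t$ requires $t$ to be free, and $\rel t$
requires the instance to own $t$.
A \emph{step} $(\gamma,a,\gamma')$ applies one such transition and the operation.
A configuration with no enabled action is a \emph{deadlock}.
A \emph{run} is a sequence of consecutive steps, from the initial configuration
unless stated otherwise.
A \emph{solo run} of a component is a run of the system that has one instance of
it and nothing else.
The projection of a run on an instance is a solo run.

\begin{definition}[Tame component]
A component is \emph{nested} if in every solo run each release concerns the most
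recently acquired of the owned locks.
It is \emph{tame} if it is nested or has at most two lock names.
\end{definition}

Some restriction on locks is necessary, since otherwise deadlock avoidance is
already undecidable~\cite{GMMW25}.
In our games the scheduler selects the action and the controller selects the
transition, as in~\cite{AJ24}.

\begin{definition}[Controller]
A \emph{controller} for a component gives each process $p$ a countable set $M_p$
of memory states, a map $M_p\to S_p$, and an initial memory state mapped to the
initial state.
For an action $a$ and a tuple $\mu\in\prod_{p\in\dom(a)}M_p$, it may specify a
probability distribution on tuples $\mu'$ such that the images of $\mu$ and
$\mu'$ form a transition of $\delta_a$.
\emph{Controlled} configurations and runs carry the memory states, and update
them by outcomes of positive probability.
A controller cannot refuse actions: the distribution must be specified whenever
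$a$ is enabled at the end of a controlled solo run.
It is \emph{deterministic} if all its distributions have a single outcome.
\end{definition}

To control a system we choose one controller per component, and all instances of
the component run it with independent coins.
So symmetry is built in, and asymmetric solutions are obtained by using distinct
components.
A \emph{scheduler} maps each finite controlled run that does not end in a
deadlock to an enabled action.
It sees all memory states, and it induces a probability measure on maximal runs.

\begin{remark}
Memory states can store entire causal pasts, so controllers have causal memory
within an instance.
Between instances they exchange nothing.
Controllers that allow or forbid actions are the special case where a state
records the set of actions allowed next.
In this way, systems of single-process components include the lock-sharing
systems of~\cite{GMMW25}, and components without locks include the plants
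of~\cite{MW14,LMP26}.
\end{remark}

\begin{definition}[Randomized control problem]
A \emph{specification} consists of a set $\Bad$ of configurations, a regular set
of non-empty finite sequences of steps called \emph{episodes}, and sets of steps
$F_1,\dots,F_m$, with $m\ge0$.
A run is \emph{$k$-fair} if any $k$ consecutive steps include a step of each
$F_j$.
A run \emph{stalls} if it is infinite, $k$-fair for some $k$, and only finitely
many of its positions start an episode.

Controllers are \emph{correct} if no controlled run visits $\Bad$ and, under every
scheduler, the run stalls with probability $0$.
The \emph{randomized control problem} asks whether a given system has correct
controllers for a given specification.
\end{definition}

In the input, sets of configurations and of steps are Boolean formulas about
states, lock ownership and actions.
Episodes are given by a non-deterministic finite automaton with such formulas on
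its transitions.

Deadlock freedom and mutual exclusion are expressed by $\Bad$.
Conditions of the form ``episodes occur infinitely often'' are closed under
disjunction, by taking unions, and under conjunction, by asking for an episode of
one kind followed later by one of the other.
For $m=0$ the scheduler is unrestricted.
Partial synchrony is obtained with one set $F_p$ per process, consisting of the
steps at which $p$ moves or has no enabled action.
One can then require, for instance, that no process starves.

\begin{remark}\label{rem:reads}
Episodes also model communication that is only eventually reliable, in any
architecture.
To read a variable of another process, a process offers one action for each
possible value, and a step that returns a wrong value is declared an episode.
The specification then demands safety in all cases, and progress provided that
finitely many reads are wrong.
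The same applies to sensors, and to try-locks that may fail spuriously, as they
may in C++~\cite{BA08}.
\end{remark}

\begin{example}\label{ex:philo}
A philosopher is a single process with lock names $\Ls$ and $\Rs$.
Let $d\in\{\Ls,\Rs\}$, and let $\bar d$ be the other name.
Each arrow below is an action, and a vertical bar is a choice of the controller.
The initial state is $\st{start}$, and $\st{giveup}$ has operation $\nop$.
\[
\begin{array}{lll}
\st{start}\xrightarrow{\nop}\st{want}_\Ls\mid\st{want}_\Rs &
\st{want}_d\xrightarrow{\acq d}\st{hold}_d\mid\st{insist}_d &
\st{insist}_d\xrightarrow{\acq{\bar d}}\st{eat}\\[3pt]
\st{hold}_d\xrightarrow{\acq{\bar d}}\st{eat} &
\st{hold}_d\xrightarrow{\st{giveup}}\st{drop}_d &
\st{drop}_d\xrightarrow{\rel d}\st{want}_\Ls\mid\st{want}_\Rs\\[3pt]
\st{eat}\xrightarrow{\rel\Ls}\st{done} &
\st{done}\xrightarrow{\rel\Rs}\st{want}_\Ls\mid\st{want}_\Rs
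\end{array}
\]
A ring has $n\ge3$ instances, and the fork $\Rs$ of each is the fork $\Ls$ of its
right neighbor.
Let $\Bad$ be the set of deadlocks and $m=0$.
An episode is a step that enters $\st{eat}$, or a $\st{giveup}$ while the second
fork is free.
So meals must recur under every scheduler, unless there are infinitely many
spurious failures.
\end{example}

Our main result says that finitely many controllers suffice for all purposes.

\begin{theorem}[Finite basis]\label{thm:basis}
For every tame component one can compute a finite set of finite-state
controllers, called canonical.
To every controller $C$ of the component there corresponds a canonical controller
$K(C)$, with the following property.
In every system of tame components, and for every specification, if the
controllers are correct then they remain correct when each $C$ is replaced by
$K(C)$.
\end{theorem}

\begin{theorem}\label{thm:decid}
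The randomized control problem is decidable for systems of tame components.
For single-process components it is \NEXP-complete, and it is in \EXP\ if
moreover each has at most two lock names.
For trees of depth at most $d\ge1$ it is decidable in non-deterministic $d$-fold
exponential time.
\end{theorem}

Next, take a system of tame single-process components, and mark some instances as
\emph{replicable}.
A \emph{population} is obtained by replacing each replicable instance with any
positive number of copies, all using the same locks as the original.
A \emph{uniform specification} has $m=0$ and the deadlocks as $\Bad$.
Its episodes are single steps, selected by a formula that refers to the
transition taken and to the set of free locks.

\begin{theorem}\label{thm:pop}
It is \NEXP-complete to decide whether there are controllers that are correct in
all populations, for a given uniform specification.
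\end{theorem}

Finally, the natural variants of the problem are out of reach.

\begin{theorem}\label{thm:undec}
Each of the following changes makes the control problem undecidable, already for
at most three single-process components and no locks.
\begin{enumerate}
\item Controllers must be deterministic.
\item Almost surely, at least one episode must occur (reachability).
\item Almost surely, only finitely many positions may start an episode
  (persistence).
\item Episodes must recur on almost all runs that visit each $F_j$ infinitely
  often (ordinary fairness).
\end{enumerate}
\end{theorem}

\section{Canonical controllers}\label{sec:canonical}

We first summarize how an instance interacts with other instances, and then how a
process interacts with its subtrees.

\subsection{Patterns}

The \emph{pattern} of a finite solo run is the pair $(O,H)$, where $O$ is the set
of locks owned at the end and
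\[
H=\{(t,t')\mid t\in O,\ t'\ne t,\text{ and some operation on $t'$ follows the
last $\acq t$}\}.
\]
Patterns can be maintained along a run.
After an operation on $t$ that leaves the set $O'$ of locks owned, the new
relation is $(H\cap(O'\times T))\cup((O'\setminus\{t\})\times\{t\})$.
A family of patterns $(O_i,H_i)$, one per instance and over the locks of the
pool, is \emph{compatible} if the sets $O_i$ are pairwise disjoint and
$\bigcup_iH_i$ is acyclic.

\begin{lemma}\label{lem:patterns}
In a system of tame components, let $u_i$ be a finite controlled solo run of
instance $i$, for each $i$.
There is a controlled run with projections $u_i$ if and only if the patterns of
the $u_i$ are compatible.
\end{lemma}

\begin{proof}
Suppose there is such a run.
The sets $O_i$ are clearly disjoint.
If $(t,t')\in H_i$, then the last operation on $t$ in the whole run is the last
$\acq t$ of instance $i$, and it precedes the last operation on $t'$.
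So $\bigcup_iH_i$ is acyclic.

Conversely, fix a linear order $<$ on locks that extends $\bigcup_iH_i$.
Set aside the instances that have exactly two locks and own both at the end.
We cut each remaining $u_i$ into a prefix, after which no lock is owned, and one
\emph{block} for each $t\in O_i$.
The blocks will come in increasing order of $t$.
The block of $t$ will operate only on locks $\ge t$, and its net effect will be
to acquire $t$.

If $O_i=\emptyset$, the prefix is all of $u_i$.
If the component is nested, cut just before the last acquisition of each
$t\in O_i$.
The locks owned at such a cut are never released afterwards, because $t$ is not.
Together with the definition of $H_i$, this gives the required properties.
Otherwise the instance has two locks $t,t'$, and $O_i=\{t\}$.
If $(t,t')\in H_i$, then $t<t'$, and we take an empty prefix and $u_i$ as the
block.
If $(t,t')\notin H_i$, then the last lock operation of $u_i$ is $\acq t$, and we
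cut just before it.

Now execute all the prefixes one after another, which leaves all locks free.
Then execute the blocks in increasing order of their locks.
When the block of $t$ starts, all owned locks are smaller than $t$, so it can be
executed.
Finally, execute the runs that were set aside.
Each of them uses only the two locks in its own $O_i$, and these are free.
\end{proof}

\subsection{Promises}

Fix a component.
By induction from the leaves, define the finite set of \emph{statuses} of a
process $p$ as
\[
X_p=S_p\times\prod_{r\text{ child of }p}2^{X_r}.
\]
For the root we add one more factor, the set of patterns over $T$.
A \emph{promise} of $p$ is a subset of $X_p$.
So a status $x\in X_p$ contains a promise $x[r]$ for each child $r$.
Intuitively, $r$ has promised to keep its status in $x[r]$ until it next meets
$p$.

\begin{definition}[Canonical controller]\label{def:canonical}
The memory states of $p$ are the pairs $(P,x)$ with $x\in P\subseteq X_p$.
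Let $a$ be an action, and let $q$ be the process of $\dom(a)$ closest to the root.
A tuple of memory states $(P'_p,x'_p)_{p\in\dom(a)}$ is a \emph{candidate} for $a$
from $(P_p,x_p)_{p\in\dom(a)}$ if:
\begin{enumerate}
\item the states in the $x_p$ and the $x'_p$ form a transition of $\delta_a$, and
  if $q$ is the root then its pattern is updated according to $\op(a)$;
\item $P'_q=P_q$;
\item for $p\in\dom(a)$ and each child $r$ of $p$, we have $x'_p[r]=P'_r$ if
  $r\in\dom(a)$, and $x'_p[r]=x_p[r]$ otherwise.
\end{enumerate}
On action $a$ the controller draws a candidate uniformly at random.

A tuple $(P_p,x_p)_p$ of memory states of all processes is \emph{coherent} if
$x_p[r]=P_r$ whenever $r$ is a child of $p$.
A \emph{canonical controller} is given by the rule above and a coherent initial
tuple, carrying the initial states and the empty pattern, such that no enabled
action lacks a candidate after a controlled solo run.
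\end{definition}

There are finitely many canonical controllers, and they can be listed
effectively.
By conditions 2 and 3, steps preserve coherence and never change the promise of
the root.
For a single process the definition is very simple.
One fixes a set of pairs (state, pattern), and always picks a random transition
that stays in this set.

Now fix an arbitrary controller $C$.
In the rest of this subsection, a run is a finite solo run controlled by $C$.
We view a run as a sequence of \emph{events}, each consisting of an action and the
memory states of its domain before and after.
The \emph{causal order} is generated by the order between events whose domains
intersect.
Any downward closed set of events, listed consistently with this order, is again
a run.
This holds in the presence of locks because all lock operations involve the root.
We identify runs that differ only in the listing.

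Let $V_p$ be the set of processes in the subtree of $p$.
An event is \emph{internal to $p$} if its domain is included in $V_p$.
It is a \emph{$p$-link} if it involves both $p$ and its parent.
Since domains are connected,
\begin{equation}\label{eq:link}
\text{an event that involves a process of $V_p$ is internal to $p$ or is a
$p$-link.}
\end{equation}
Let $\view_p(u)$ be the downward closure in $u$ of the events involving $p$, and
$\link_p(u)$ the downward closure of the $p$-links.
Note that $\link_{\rt}(u)$ is empty.
By induction from the leaves, define:
\begin{itemize}
\item the status $x_p(u)$, which consists of the state of $p$ after $u$, the
  promises $P_r(u)$ of its children, and, if $p$ is the root, the pattern of $u$;
\item the promise $P_p(u)$, which is the set of all $x_p(wv)$ such that
  $w=\link_p(u)$, all events of $v$ are internal to $p$, and $wv$ is a run.
\end{itemize}
Thus $P_p(u)$ depends only on $\link_p(u)$, and $x_p(u)$ only on $\view_p(u)$.
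The \emph{type} of $u$ is $\tp(u)=(P_p(u),x_p(u))_p$.

\begin{lemma}\label{lem:sim}
Every type is a coherent tuple of memory states.
If $ue$ is a run and the event $e$ has action $a$, then $\tp(ue)$ is obtained from
$\tp(u)$ by applying a candidate for $a$.
\end{lemma}

\begin{proof}
Coherence holds by definition, but we must check that $x_p(u)\in P_p(u)$.
Let $w=\link_p(u)$, and let $v$ consist of the events of $u$ outside $w$ that
involve a process of $V_p$.
By~\eqref{eq:link} they are internal to $p$.
An event that shares a process with one of them involves $V_p$, so it is in $w$
or in $v$.
Hence $wv$ is downward closed, and it is a run.
It contains $\view_p(u)$, so $x_p(u)=x_p(wv)\in P_p(u)$.

For the second statement, let $q$ be the topmost process of $\dom(a)$.
The event $e$ is an $r$-link exactly when $r\in\dom(a)\setminus\{q\}$, so all
other promises are unchanged.
The statuses of processes outside $\dom(a)$ are unchanged too.
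Conditions 1--3 of Definition~\ref{def:canonical} follow.
\end{proof}

The next lemma is the converse.
It says that promises can be redeemed independently of each other.

\begin{lemma}\label{lem:real}
Every coherent tuple $(P_p,x_p)_p$ with $P_{\rt}=P_{\rt}(\varepsilon)$ is the type
of some run.
\end{lemma}

\begin{proof}
We treat the processes one by one, parents before children.
We maintain the set $U$ of treated processes and a run $u$ such that
\begin{itemize}
\item $x_p(u)=x_p$ for all $p\in U$, and
\item every event of $u$ is causally below, or equal to, an event involving a
  process of $U$.
\end{itemize}
Initially $U$ and $u$ are empty.

Let $r$ be the next process, so $V_r\cap U=\emptyset$, and let $w=\link_r(u)$.
We have $P_r(u)=P_r$, by assumption if $r$ is the root, and otherwise by coherence
and because the parent of $r$ is in $U$.
As $x_r\in P_r$, there is a run $wv$ with $v$ internal to $r$ and $x_r(wv)=x_r$.
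Since $w\subseteq\view_r(wv)$, we can discard events of $v$ and assume that
$wv=\view_r(wv)$.

We claim that every event of $u$ involving $V_r$ lies in $w$.
From such an event there is a chain of events leading to one that involves $U$,
in which consecutive events share a process.
The last event of the chain that involves $V_r$ also involves a process outside
$V_r$.
By~\eqref{eq:link} it is an $r$-link, which proves the claim.

So the processes of $V_r$ have the same memory states after $u$ as after $w$.
Moreover $v$ has no lock operation unless $r$ is the root, in which case $u$ is
empty.
Therefore $uv$ is a run, and $\view_r(uv)=wv$.
This gives $x_r(uv)=x_r$.
The statuses of $U$ are unchanged, as $v$ involves no process of $U$.
Hence $uv$ and $U\cup\{r\}$ satisfy both conditions.

At the end all statuses are as required, and by coherence so are all promises.
\end{proof}

We let $K(C)$ be the canonical controller with initial tuple $\tp(\varepsilon)$.
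To see that it is one, consider a tuple that it reaches in a solo run.
This tuple is coherent and has root promise $P_{\rt}(\varepsilon)$, so it equals
$\tp(u)$ for some $u$ by Lemma~\ref{lem:real}.
An action enabled there is enabled after $u$.
Since $C$ cannot refuse it, Lemma~\ref{lem:sim} provides a candidate.

\section{Almost-sure correctness}\label{sec:decid}

Consider a system of tame components with a controller $C$ for each component.
We speak of \emph{$C$-runs} for these controllers, and of \emph{$K$-runs} for the
controllers $K(C)$.
For a finite $C$-run $u$, let $\tp(u)$ be the tuple of types of its projections on
the instances.
It is a configuration of the system controlled by the $K(C)$, with the same
states and lock ownership as the last configuration of $u$.

\begin{proposition}\label{prop:types}
Every step that extends a $C$-run $u$ to $ue$ yields a step from $\tp(u)$ to
$\tp(ue)$ under the controllers $K(C)$, with the same action.
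Every configuration reached by a $K$-run is $\tp(u)$ for some $C$-run $u$.
\end{proposition}

\begin{proof}
The first statement is Lemma~\ref{lem:sim}.
For the second, consider the last configuration of a $K$-run.
The patterns stored in it are those of the projections of this run, so they are
compatible by Lemma~\ref{lem:patterns}.
For each instance, Lemma~\ref{lem:real} gives a solo run controlled by $C$ whose
type is the tuple of memory states of that instance.
These solo runs have the same compatible patterns.
By Lemma~\ref{lem:patterns} they are the projections of a $C$-run.
\end{proof}

It remains to express correctness without probabilities.

\begin{definition}[Livelock]
A \emph{livelock} is a reachable controlled configuration from which, for some
$k$, some scheduler ensures that \emph{all} resulting runs are infinite, are
$k$-fair, and contain no episode.
\end{definition}

\begin{lemma}\label{lem:livelock}
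Correct controllers have no livelock.
Conversely, finite-state controllers that avoid $\Bad$ and have no livelock are
correct.
\end{lemma}

\begin{proof}
Suppose a run $u$ ends in a livelock.
A scheduler that plays the actions of $u$ obtains $u$ with positive probability.
It can then ensure that the run stalls, so the controllers are not correct.

For the converse, fix $k$ and consider the following game from a reachable
configuration.
The scheduler chooses actions, and an opponent chooses outcomes of positive
probability.
The opponent wins as soon as the play reaches a deadlock, contains an episode, or
contains $k$ consecutive steps that miss some $F_j$.
A finite automaton detects this, so the game is a reachability game on a finite
graph.
As there is no livelock, the opponent wins from every reachable configuration,
within some number $N$ of steps.

Let $\epsilon$ be the least positive probability used by the controllers.
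After any finite run and under any scheduler, the next $N$ outcomes agree with
the opponent's strategy with probability at least $\epsilon^N$.
So almost surely the run is finite, or has infinitely many disjoint episodes, or
is not $k$-fair.
Intersecting over all $k$ shows that it stalls with probability $0$.
\end{proof}

In particular, the correctness of a canonical controller does not depend on the
choice of uniform distributions. Any positive probabilities will do.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Assume that the controllers $C$ are correct.
By the second part of Proposition~\ref{prop:types}, no $K$-run visits $\Bad$.
Suppose that the controllers $K(C)$ have a livelock $\kappa$, with scheduler
$\sigma$ and bound $k$.
Take a $C$-run $u$ with $\tp(u)=\kappa$.
After a continuation $ue_1\cdots e_n$, schedule the action that $\sigma$ chooses
after
\[
\tp(u),\ \tp(ue_1),\ \dots,\ \tp(ue_1\cdots e_n).
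\]
By the first part of Proposition~\ref{prop:types}, this sequence is always a run
from $\kappa$ consistent with $\sigma$.
It has the same steps as $e_1\cdots e_n$ once memory states are erased.
So all continuations of $u$ are infinite, $k$-fair and free of episodes, and the
controllers $C$ have a livelock.
This contradicts Lemma~\ref{lem:livelock}.
Hence the controllers $K(C)$ have no livelock, and by the same lemma they are
correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decid}]
Guess a canonical controller for each component, build the graph of reachable
controlled configurations, and check that it avoids $\Bad$.
To search for livelocks, take the product with the subset automaton that detects
the first episode.
On this product consider the game where the scheduler must avoid deadlocks and
episodes, and must take a step of each $F_j$ infinitely often, against an opponent
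who chooses outcomes.
This is a generalized B\"uchi game, so it can be solved in polynomial time.
If the scheduler wins, then it wins by forcing $F_1,\dots,F_m$ in turn, each
within a bounded number of steps, and this is $k$-fair for some $k$.
So the livelocks are exactly the configurations from which it wins, with the
subset automaton in its initial state.
The procedure is sound by Lemma~\ref{lem:livelock} and complete by
Theorem~\ref{thm:basis}.

A component has at most $2^{|T|+|T|^2}$ patterns, and the promise of its root is
constant along a run.
For single processes, the guess and the game therefore have exponential size.
With two lock names there are only linearly many statuses, so all guesses can be
tried in exponential time.
For trees of depth $d\ge1$, the number of statuses of the root and the number of
memory states of the other processes are at most $d$-fold exponential.
So are the sizes of the guess and of the game.

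For the lower bound, deadlock avoidance for nested lock-sharing systems is
\NEXP-hard~\cite{GMMW25}.
In that reduction, from tiling an exponential grid, the strategy built from a
tiling allows a single action in each state with controllable actions.
So it is enough to split such a state into one copy per action, which is a
polynomial translation into our model.
Declare every step an episode.
Coins are then of no help, because fixing one outcome of each distribution only
removes runs.
\end{proof}

\section{Symmetric solutions}\label{sec:sym}

The controller $K(C)$ depends only on $C$.
So if some controllers are correct for a whole family of systems built from the
same tame components, such as all rings, then some canonical controllers are too.
Parameterized synthesis thus reduces to finitely many parameterized verification
questions about finite-state programs.
We answer such questions in two cases.

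\subsection{Dining philosophers}

Consider the rings of Example~\ref{ex:philo}.
No deterministic controller is correct.
If the philosophers are moved in turn, they all take their fork on the same side.
Then they either deadlock, or all give up for a valid reason and start again.

A correct controller never enters $\st{insist}_d$, since by
Lemma~\ref{lem:patterns} all philosophers could then be there together.
Take the canonical controller whose promise consists of all statuses other than
those with a state $\st{insist}_d$.
It picks a random side, waits for that fork, tries the other one, and on failure
releases the first.
This is the algorithm of Lehmann and Rabin.
Its correctness without fairness is due to~\cite{DFP04}.
We give a short proof that also covers spurious failures.

\begin{proposition}
This canonical controller is correct on every ring.
\end{proposition}

\begin{proof}
A philosopher who owns a fork has an enabled action, and if no fork is owned then
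everyone has one.
So there is no deadlock.
By Lemma~\ref{lem:livelock}, it suffices to choose the outcomes of the coins so
that, from any configuration, every infinite run contains an episode.

A philosopher \emph{draws} when it enters a state $\st{want}_d$, and it is
\emph{committed to $d$} in $\st{want}_d$ and $\st{hold}_d$.
When $p$ draws, choose $\Ls$ if its right neighbor is committed to $\Rs$.
Otherwise choose $\Rs$ if its left neighbor is committed to $\Ls$.
Otherwise choose the side opposite to the previous choice of $p$, if any.
Suppose that an infinite run follows these rules and has no episode.

The first two rules create two neighbors that are committed away from their common
fork.
This fork is free, so neither can leave its commitment without an episode.
Hence a philosopher that uses these rules never draws again.
A philosopher that moves infinitely often therefore alternates sides.
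It finds each of its forks infinitely often free, when it acquires it, and
infinitely often owned by the neighbor, when it gives up.
So both neighbors move infinitely often as well.
It follows that everybody does, and that the first two rules are never used:
\begin{quote}
$(\star)$ Nobody draws while its right neighbor is committed to $\Rs$ or its left
neighbor is committed to $\Ls$.
\end{quote}

An \emph{attempt} is the interval between two consecutive draws of a philosopher.
We look only at the part of the run after everybody has drawn.
Consider an $\Rs$-attempt $B$ of a philosopher $q$ with left neighbor $p$.
When $q$ gives up, $p$ owns their common fork, so $p$ is in an $\Rs$-attempt $A$.
By $(\star)$, $A$ starts before $B$.
If $A$ also ended before $B$, then $p$ would become committed to $\Ls$ while $q$
is in $\st{drop}_\Rs$.
It would stay so until $q$ owns their common fork, so $q$ would draw in the
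meantime, contradicting $(\star)$.
Thus $B$ lies strictly inside $A$.
Going once around the ring, a sufficiently late attempt of $q$ lies strictly
inside another attempt of $q$, which is impossible.
\end{proof}

\subsection{Unboundedly many processes}

An \emph{energy game} is a finite two-player game whose edges add integer vectors
to a tuple of counters.
The first player wins if the counters stay non-negative forever.
We use the following result of~\cite{CDHR10}: deciding whether the first player
wins for some initial value of the counters is in co\textsc{NP}, with the number
of counters being part of the input.

\begin{proof}[Proof of Theorem~\ref{thm:pop}]
The lower bound is that of Theorem~\ref{thm:decid}, with no replicable instance.
For the upper bound, guess canonical controllers, which suffices by
Theorem~\ref{thm:basis}.
Keep only the statuses that occur in their solo runs.
By Lemma~\ref{lem:patterns}, the reachable configurations of a population are
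exactly the tuples of such statuses with compatible patterns.

Call a copy of a replicable instance \emph{idle} if it owns no lock.
Its pattern is then empty and has no influence on compatibility.
The \emph{core} of a configuration lists the statuses of the non-replicable
instances and, without their identities, the copies that are not idle with their
statuses.
There is at most one such copy per lock, so there are exponentially many cores.
Up to a permutation of copies, a configuration is a core together with counters,
one for each replicable instance and each status without locks.
It is reachable in its population if and only if its core is compatible.

A deadlock remains a reachable deadlock when idle copies are removed.
So it suffices to look for deadlocks with at most one idle copy of each instance,
which takes exponential time.

For livelocks, define an energy game on compatible cores, with the scheduler as
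first player.
The scheduler selects a member of the core, or an idle status whose counter it
then decrements.
It also selects an enabled action, and the opponent selects the outcome.
The core is updated, and if the moving copy is now idle then its counter is
incremented.
If the step is an episode, or if the scheduler has no move, the play goes to a
sink that decrements a counter forever.

The scheduler wins from a core and given counter values exactly when the
corresponding configuration is a livelock.
Larger values only help the scheduler, so we may assume that each instance has at
least one copy.
Hence no population has a livelock if and only if, from every compatible core, the
scheduler loses for all initial values.
The game has exponential size, so by~\cite{CDHR10} this can be verified in
non-deterministic exponential time.
We conclude by Lemma~\ref{lem:livelock}.
\end{proof}

\section{Undecidability beyond randomized recurrence}\label{sec:undec}

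We prove Theorem~\ref{thm:undec}.
As in~\cite{FGHO22,GMMW25}, two processes propose solutions of Post's
correspondence problem without knowing how they will be compared.
Let $\alpha,\beta:I^*\to\{0,1\}^*$ be non-erasing morphisms.
It is undecidable whether $\alpha(w)=\beta(w)$ for some non-empty finite word $w$.
It is also undecidable whether this holds for some infinite word~\cite{Ruo85}.

We take $\Bad=\emptyset$, and $m=0$ except in the last case.
Processes $p_1$ and $p_2$ are separate components with initial state $0$.
Each $p_j$ has an action $\st{write}_j$, whose target state is chosen by the
controller and is the symbol written, and an action $\st{reset}_j$.
Given the current memory states, the words that they write next are independent
and do not depend on the interleaving.

Let $w_1,w_2\in I^*$ be the words written so far.
In the \emph{alternating} schedule the processes write in turn.
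In the \emph{balanced} schedule $p_1$ writes if $|\alpha(w_1)|\le|\beta(w_2)|$, and
$p_2$ writes otherwise.
A finite automaton can check that a schedule is alternating and compare $w_1$ with
$w_2$.
It can also check that a schedule is balanced and compare $\alpha(w_1)$ with
$\beta(w_2)$, since their lengths differ by a bounded amount.

\paragraph*{Deterministic controllers}
The states of $p_j$ are $0$, the elements of $I$, and $\#$.
Action $\st{write}_j$ leads from $0$ to $I$, and from $I$ to $I\cup\{\#\}$.
Action $\st{reset}_j$ leads from $\#$ to $0$.
A \emph{round} is a sequence of writes from $(0,0)$ to $(\#,\#)$, in which each
$p_j$ writes a word $w_j\#$.
We extend both schedules so that once a process has written $\#$, the other one
continues alone.
Let $G$ be the regular set of rounds that are alternating with $w_1\ne w_2$, or
balanced with $\alpha(w_1)\ne\beta(w_2)$.
The episodes are the rounds outside $G$ and the following irregular resets:
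a $\st{reset}_1$ from a configuration other than $(\#,\#)$, a $\st{reset}_1$
followed by a step other than $\st{reset}_2$, and a step other than $\st{reset}_1$
followed by $\st{reset}_2$.

If $w$ is a finite solution, let both processes write $w\#$ again and again.
An infinite run has infinitely many resets.
Either infinitely many are irregular, or the run has infinitely many rounds, and
these are outside $G$.
So the controllers are correct.

Suppose there is no solution, and fix deterministic controllers.
In configuration $(0,0)$ the scheduler knows the words that will be written.
If one is infinite, it lets that process write forever.
Otherwise it can play a round of $G$, then $\st{reset}_1\st{reset}_2$, and start
again.
No episode ever occurs.

\paragraph*{Reachability}
Use the same processes, but make $\st{reset}_j$ a self-loop on $\#$.
The episodes are the rounds outside $G$ and the resets from configurations other
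than $(\#,\#)$.
If $w$ is a finite solution and both processes write $w\#$, then every maximal run
contains an episode.

Suppose there is no solution.
If the two random words are finite and equal with positive probability, use the
balanced schedule, and otherwise the alternating one.
With positive probability the round belongs to $G$ or never ends, and then no
episode occurs.

\paragraph*{Persistence}
Now the states of $p_j$ are $0$ and the elements of $I$.
From every state, $\st{write}_j$ leads to $I$ and $\st{reset}_j$ leads to $0$.
Two words \emph{conflict} if neither is a prefix of the other.
An \emph{error} is $\st{reset}_1\st{reset}_2$ followed by a sequence of writes that
is alternating with $w_1,w_2$ in conflict, or balanced with
$\alpha(w_1),\beta(w_2)$ in conflict.
Errors form a regular set, and we take them as episodes.

If $w$ is an infinite solution, each process writes $w$ from its beginning after
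every reset, and no error occurs.
If there is none, K\"onig's lemma gives $N$ such that $\alpha(w)$ and $\beta(w)$
conflict for all $w\in I^N$.
The scheduler repeats the following \emph{session}.
It plays $\st{reset}_1\st{reset}_2$, and determines for each $p_j$ a most likely
value $v_j\in I^N$ of its next $N$ symbols.
Then it performs $2N$ writes, with the alternating schedule if $v_1\ne v_2$ and the
balanced one otherwise.

With probability at least $|I|^{-2N}$ both predictions are right, and then the
session contains an error.
For the balanced schedule, note that only the process that is behind writes.
So both images reach the first mismatch of $\alpha(v_1)$ and $\beta(v_1)$ before
either process goes beyond $N$ symbols.
Hence almost surely there are infinitely many errors.

\paragraph*{Ordinary fairness}
Add to the last system a process $p_3$ with a single self-loop $\st{tick}$, and let
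$F_j$ be the set of steps of $p_j$, for $j=1,2,3$.
An episode is now a sequence that goes from one $\st{tick}$ to the next and
contains no error.
If there is an infinite solution, the controllers above make no error, so every
fair run has infinitely many episodes.
Otherwise the scheduler repeats sessions, and plays $\st{tick}$ only after those
that contain an error.
Almost surely the run is fair, and it contains no episode.

\medskip
This completes the proof of Theorem~\ref{thm:undec}. \qed

\section{Conclusions}

Giving coins to the controllers turns an undecidable synthesis problem into a
decidable one.
A deterministic controller has to coordinate with the others in advance in order
to make progress.
A randomized one only has to keep its promises, and the right combination of moves
is eventually drawn by chance.
The argument of Section~\ref{sec:decid} uses nothing about locks or trees beyond
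Proposition~\ref{prop:types}, so it applies to any model that admits such types.
Series-parallel alphabets~\cite{GLZ04} are a natural next case.

Several questions remain open.
We decide correctness for each given ring and for unbounded populations, but not
for all rings at once.
By Theorem~\ref{thm:basis}, this is now purely a verification question.
Ordinary fairness is undecidable in general, but our proof uses global episodes,
and it may be decidable for restricted specifications such as the one of
Example~\ref{ex:philo}.
Finally, canonical controllers guarantee progress but say little about its speed.
It would be useful to know how to choose their probabilities so as to minimize the
expected time between episodes.

\end{document}
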